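\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HL}{\dot{H}^1\times L^2}
\newcommand{\M}{\mathcal{M}_1}
\newcommand{\Fl}{\mathrm{Flux}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[]{The universal profile of small blow up wave maps, without the channel of energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Duyckaerts, Jia, Kenig and Merle proved that a wave map into $S^2$ which blows up in finite time, with energy slightly above $4\pi$, splits into a regular part and one slow traveling wave. We give a short proof of this theorem. Concentration of energy at the boundary of the light cone is excluded by a Morawetz inequality for the differences $u(x+h,t)-u(x,t)$, summed over the dyadic sizes of $h$. After summation the nonlinear error is a commutator, which is estimated directly. We construct no gauge transform, and we use neither a channel of energy inequality nor the quantization theorem of Grinis.

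\section{Introduction}

A wave map is a function $u:\R^2\times I\to S^2\subset\R^3$ which solves
\begin{equation}\label{eq:wm}
\Box u=-q(u)\,u,\qquad \Box=\partial^\alpha\partial_\alpha=\Delta-\partial_t^2,\qquad q(u)=\partial^\alpha u\cdot\partial_\alpha u .
\end{equation}
It is \emph{classical} if it is smooth and equal to a constant $u_\infty$ for large $x$, locally uniformly in $t$. We write $\vec u=(u,\partial_tu)$. The energy $E=\frac12\int(|\nabla u|^2+|\partial_tu|^2)\,dx$ is conserved and is invariant under the scaling $u(\lambda x,\lambda t)$.

The nonconstant harmonic maps $\R^2\to S^2$ of least energy have degree $\pm1$ and energy $4\pi$. They form a set $\M$, obtained from the inverse stereographic projection by translations, dilations and isometries of $S^2$. For $Q\in\M$ and $|\ell|<1$, the traveling wave of velocity $\ell$ is
$$Q_\ell(x,t)=Q\big(x^\perp+\gamma(x^\parallel-\ell t)\big),\qquad \gamma=(1-|\ell|^2)^{-1/2},$$
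where $x^\parallel$ and $x^\perp$ are the components of $x$ along and across $\ell$.

Wave maps of small energy are globally smooth, by the work of Tao \cite{Tao}, which builds on Tataru's function spaces \cite{Tataru}. Blow up occurs at energies arbitrarily close to $4\pi$ \cite{KST,RR}. Sterbenz and Tataru \cite{ST1,ST2} showed that every singularity contains a traveling wave. Grinis \cite{Grinis} showed that, along a sequence of times, traveling waves account for all the energy strictly inside the light cone of the singularity. This leaves the energy at the boundary of the cone. Near the threshold $4\pi$ it was eliminated by Duyckaerts, Jia, Kenig and Merle \cite{DJKM}, who obtained the following theorem. We reverse time, so that the singularity is reached as $t\to0+$.

\begin{theorem}\label{th:main}
Let $\epsilon_0>0$ be sufficiently small. Let $u$ be a classical wave map on $\R^2\times(0,1]$ with $E<4\pi+\epsilon_0^2$, which blows up at the origin at time $0$. Then there are $\ell\in\R^2$ with $|\ell|\lesssim\epsilon_0$, a positive function $\lambda(t)=o(t)$, and $(v_0,v_1)\in(\HL)\cap C^\infty(\R^2\setminus\{0\})$ with $(v_0-u_\infty,v_1)$ compactly supported, such that as $t\to0+$
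\begin{align*}
{\rm(i)}\quad&\inf_{Q\in\M}\big\|\vec u(t)-(v_0,v_1)-\vec Q_\ell(0)\big\|_{\HL}\to0;\\
{\rm(ii)}\quad&\big\|\vec u(t)-(v_0,v_1)\big\|_{\HL(\R^2\setminus B_{\lambda(t)}(\ell t))}\to0 .
\end{align*}
\end{theorem}

\noindent{\it Remark.} Blow up at a point means that $u$ has no smooth extension to a neighborhood of that point in $\{t\ge0\}$. Theorem \ref{th:main} is \cite[Theorem 1.2]{DJKM}, in the time orientation of \cite[Theorem 6.2]{DJKM}. The center $x(t)$ of that statement is here $\ell t$.
\smallskip

Most of \cite{DJKM} is devoted to a channel of energy inequality for small wave maps. Its proof selects good frequencies, paralinearizes the equation, builds a microlocal gauge, and compares each gauged frequency piece with a free wave. The purpose of this paper is to prove Theorem \ref{th:main} without any of these steps. We do not reprove the channel inequality itself.

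The idea is as follows. Suppose that an amount $\nu>0$ of energy runs along the boundary of the cone. At time $t\sim2^{-j}$ it lies in a shell much thinner than $t$, so it is seen by $\delta_hu=u(\cdot+h)-u$ with $|h|$ a small multiple of $2^{-j}$. It is also outgoing, and the outgoing momentum of a free wave essentially increases with time. If $\delta_hu$ were free, this momentum would survive until a fixed time. That is absurd, since at a fixed time $\delta_hu\to0$ as $h\to0$.

The nonlinearity produces an error at each dyadic time step, and we cannot sum these errors for a single size of $h$. We sum in the other order. For one time step, the total error over all sizes of $h$ is $O(\nu^{3/2})$, \emph{however many sizes are used}, because the identity $u\cdot\partial u=0$ turns it into a commutator. With $L$ sizes and $L$ time steps, the gain is $L\nu$ and the loss is $O(L\nu^{3/2})$. Hence $\nu=0$.

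The two deep inputs, both also used in \cite{DJKM}, are Tao's small energy theory and the bubbling theorem of Sterbenz and Tataru. The case of Grinis' theorem that we need is proved directly in Proposition \ref{pr:inside}. That argument follows the scheme of Lin and Rivi\`ere \cite{LR} and Grinis \cite{Grinis}, shortened by an interpolation inequality. Lemma \ref{lm:morawetz} is the known estimate of \cite{Grillakis,ST2}. The removal of the soliton by gluing, and the use of the Bogomol'nyi identity and the center of energy in Section \ref{sec:all}, are taken from \cite{DJKM}. Energy identities for finite differences are familiar in fluid mechanics \cite{DR}, and commutator bounds for frequency weighted energies are the basis of the $I$-method \cite{CKSTT}. The new elements are Theorem \ref{th:difference} and the summation in Theorem \ref{th:sequence}.

The sections are arranged as follows:
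\begin{itemize}
\item Section 2 states the results that we quote;
\item Section 3 proves the finite difference inequality;
\item Section 4 collects the energy and Morawetz estimates;
\item Section 5 identifies the concentrated energy along a sequence of times;
\item Section 6 passes to all times.
\end{itemize}
We write $\partial=\nabla_{x,t}$. The Littlewood--Paley projections $P_k$ act in $x$, and in Sections 2 and 3 we abbreviate $P_k\phi$ by $\phi_k$.

\section{Preliminaries}

For a smooth vector valued function $\zeta$ put
$$T^\alpha{}_\beta=\partial^\alpha\zeta\cdot\partial_\beta\zeta-\tfrac12\delta^\alpha_\beta\,q(\zeta),\qquad e[\zeta]=T^{00}=\tfrac12|\partial\zeta|^2,\qquad p[\zeta]=(T^{01},T^{02})=-\partial_t\zeta\cdot\nabla\zeta .$$
Then $|p|\le e$ and $\partial_\alpha T^\alpha{}_\beta=\Box\zeta\cdot\partial_\beta\zeta$. For a wave map this divergence vanishes.

\subsection{Small energy theory}
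Let $S[k]$ and $N[k]$ be Tao's translation invariant Banach spaces of functions on $\R^{2+1}$ at frequency $2^k$, and let $\|\phi\|_{\dot S}=\sup_k\|\phi_k\|_{S[k]}$. We need only the following properties; see \cite[\S\S2, 3, 10]{Tao} and also \cite[\S2.3]{ST1}.

\begin{theorem}[Tao]\label{th:tao}
There is $\kappa\in(0,1)$ such that the following estimates hold for Schwartz functions.
\begin{enumerate}
\item {\bf (Linear estimate)} $\|\phi_k\|_{S[k]}\lesssim\|\Box\phi_k\|_{L^1_tL^2_x}$ if $\phi\in C_c^\infty$.
\item {\bf (Products)} $\|P_k(\phi\,\psi_l)\|_{S[k]}\lesssim(\|\phi\|_{L^\infty}+\|\phi\|_{\dot S})\|\psi_l\|_{S[l]}$, and $\|P_k(\phi_lF_j)\|_{N[k]}\lesssim\|\phi_l\|_{S[l]}\|F_j\|_{N[j]}$.
\item {\bf (Null forms)} Let $\mathcal Q=\partial^\alpha\phi_{k_1}\partial_\alpha\psi_{k_2}$ and $A=\|\phi_{k_1}\|_{S[k_1]}\|\psi_{k_2}\|_{S[k_2]}$, and let $k_-\le k_+$ be $k_1,k_2$ in increasing order. Then
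$$\|P_j\mathcal Q\|_{N[j]}\lesssim2^{-\kappa(k_+-j)_+}A,\qquad \|P_m(a_l\mathcal Q)\|_{N[m]}\lesssim2^{-\kappa(l-k_-)_+-\kappa(k_+-m)_+}A\,\|a_l\|_{S[l]} .$$
\item {\bf (Energy and modulation)} $\|\partial\phi_k\|_{L^\infty_tL^2_x}\lesssim\|\phi_k\|_{S[k]}$. The part of $\partial\phi_k$ with spacetime frequencies in $||\tau|-|\xi||\sim2^r$ has $L^2_{x,t}$ norm $\lesssim2^{-r/2}\|\phi_k\|_{S[k]}$.
\item {\bf (Duality)} $\big|\iint F_k\,\partial_\alpha\phi\big|+2^k\big|\iint F_k\,\phi\big|\lesssim\|F_k\|_{N[k]}\max_{|k'-k|\le1}\|\phi_{k'}\|_{S[k']}$.
\end{enumerate}
Moreover, classical data of sufficiently small energy $\epsilon^2$ have a global classical solution. On any compact time interval it agrees with a function $w$ on $\R^{2+1}$, a constant plus a Schwartz function, with
\begin{equation}\label{eq:Sbound}
\|w\|_{L^\infty}\lesssim1,\qquad\sum_k\|w_k\|_{S[k]}^2\lesssim\epsilon^2 .
\end{equation}
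\end{theorem}

\noindent{\it Remark.} The duality is usually stated without the derivative; compare \cite[\S2]{KS}. It is checked on the three kinds of atoms of $N[k]$, and the derivative is harmless for each. The $L^1_tL^2_x$ atoms and the $\dot X^{0,-1/2,1}$ atoms pair with the two norms in (4). The null frame atoms have $|\tau|+|\xi|\sim2^k$, where $2^{-k}\partial_\alpha$ acts as convolution with a measure of bounded mass.

\begin{lemma}\label{lm:glue}
Smooth data $(u_0,u_1)$ of small energy $\delta^2$ on an annulus $R\le|x|\le2R$ can be modified so that they are unchanged near one prescribed boundary circle, equal $({\rm const},0)$ near the other, and have energy $\lesssim\delta^2$.
\end{lemma}

\begin{proof}
Choose $r\in(\frac43R,\frac53R)$ with $\int|\partial_\theta u_0(r,\theta)|^2d\theta\lesssim\delta^2$. On this circle $u_0$ is within $C\delta$ of a point $c\in S^2$. On the side to be modified, use zero velocity and the normalization of $c+\eta(|x|)(u_0(r,\theta)-c)$, with a cutoff $\eta$. Then smooth in a thin layer.
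\end{proof}

\subsection{Bubbling and harmonic maps}

\begin{theorem}[Sterbenz--Tataru {\cite[Theorems 1.2 and 1.3]{ST2}}]\label{th:ST}
Suppose that a classical wave map on $\R^2\times(0,1]$ blows up at $(x_0,0)$. Then there are $t_n\to0$, $r_n=o(t_n)$ and $x_n$ with $\limsup|x_n-x_0|/t_n<1$, such that $u(x_n+r_nx,t_n+r_nt)$ converges in $H^1_{\rm loc}(\R^2\times[-\frac12,\frac12])$ to a Lorentz transform of a nonconstant harmonic map of finite energy.
\end{theorem}

We also use four standard facts. Here $\D$ is the unit disc.
\begin{itemize}
\item[(a)] An $H^1_{\rm loc}$ map $U$ from a planar domain to $S^2$ with $\dv(U\times\nabla U)=0$ is smooth and harmonic \cite{Helein}. If it is nonconstant, defined on $\R^2$ and of finite energy, then it has degree $d\ne0$ and energy $4\pi|d|$ \cite{SU,EW}.
\item[(b)] A harmonic map $U:\D\to S^2$ with $\int|\nabla U|^2(1-|z|)^{-1}dz<\infty$ is constant \cite[\S4]{ST2}.
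\item[(c)] Let $\eta\in C_c^\infty(\R^3)$. If $\dv V=0$, and $V$, $\nabla\phi$, $G$ are bounded in $L^2$ on a fixed neighborhood of $\supp\eta$, then $\eta(V\cdot\nabla\phi+G)$ is bounded in the local Hardy space \cite{CLMS}. Hence its image under $(1-\Delta)^{-1}$ is bounded in $W^{2,1}(\R^3)$ \cite{Goldberg}.
\item[(d)] For $G\in W^{1,1}(\R^2)$ we have $\|G\|_{L^2}^2\lesssim\|\nabla G\|_{L^1}\|G\|_{B}$, where $\|G\|_B=\sup_{r>0}r\|e^{r^2\Delta}G\|_{L^\infty}$ \cite{Ledoux}. Also $\|G\|_B\lesssim\|G\|_{L^2}$.
\end{itemize}

\section{Finite difference inequality for wave maps with small energy}

Fix a radial function $g\in C_c^\infty(B_3)$ which vanishes on $B_{9/10}$, is convex on $B_2$, and equals $1$ on the unit circle. Put $f(x,t)=t\,g(x/t)$. Then $f$ is convex in $(x,t)$ for $|x|\le2t$, and
\begin{equation}\label{eq:fcone}
\partial_tf+\partial_rf=1\qquad\text{on }|x|=t .
\end{equation}
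Fix a smooth nonincreasing $\theta$ with $\theta(t)=1$ for $t\le1$ and $\theta(t)=0$ for $t\ge2$. Fix a radial $\varphi\in C_c^\infty(B_1)$ with $\varphi\ge0$ and $\int\varphi=1$, and let $\varphi^i(h)=4^i\varphi(2^ih)$. Define
\begin{gather*}
I[\zeta](t)=\int_{\R^2}\big(\partial_tf\,e[\zeta]+\nabla f\cdot p[\zeta]\big)\,dx,\qquad I_j[\zeta]=-\int I[\zeta](t)\,\frac{d}{dt}\theta(2^jt)\,dt,\\
D_u(j,i)=\int_{\R^2}\varphi^i(h)\,I_j[\delta_hu]\,dh,\qquad\delta_hu(x,t)=u(x+h,t)-u(x,t).
\end{gather*}
Thus $D_u(j,i)$ is an average of $I[\delta_hu](t)$ over $2^{-j}\le t\le2^{1-j}$ and $|h|\le2^{-i}$. Replacing $u$ by $u(2^{-1}\,\cdot)$ shifts both indices by one.

\begin{theorem}\label{th:difference}
Let $w$ be a classical wave map of sufficiently small energy $\epsilon^2$. Then for all integers $5\le K\le L$,
$$\sum_{i=K}^L\big(D_w(1,i)-D_w(0,i)\big)\le C\epsilon^3+C2^{-K/2}\epsilon^2+CL\int_{1/2}^2\int_{1.9t\le|x|\le3.1t}e[w]\,dx\,dt ,$$
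where $C$ is independent of $K$ and $L$.
\end{theorem}

\begin{proof}
We replace $w$ outside $\frac12\le t\le2$ by the extension in \eqref{eq:Sbound}. Let $\chi(t)=\theta(t)-\theta(2t)\ge0$ and $Y^\beta=\chi\,\partial^\beta f\in C_c^\infty$. Since $I[\zeta]=\int T^{0\beta}\partial_\beta f\,dx$ and $I_0-I_1=\int\chi\,I'\,dt$, we have
\begin{equation}\label{eq:identity}
I_1[\zeta]-I_0[\zeta]=-\iint\chi\,\partial_\alpha\partial_\beta f\;\partial^\alpha\zeta\cdot\partial^\beta\zeta+\frac12\iint\chi\,\Box f\;q(\zeta)-\iint Y^\beta\,\Box\zeta\cdot\partial_\beta\zeta .
\end{equation}
We take $\zeta=\delta_hw$ and integrate against $\Phi(h)\,dh$, where $\Phi=\sum_{i=K}^L\varphi^i$. By convexity, the first term can be positive only through the region $2t\le|x|\le3t$. As $\int\Phi\le L$, it gives the last term of the theorem. Two terms remain.

\medskip\noindent{\bf Step 1: The trace term.}
Split $w-w_\infty=w^\flat+w^\sharp$ according to whether $||\tau|-|\xi||\le|h|^{-1}$ or not. By Theorem \ref{th:tao}(4),
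$$\|\partial w^\sharp\|_{L^2_{x,t}}\lesssim|h|^{1/2}\epsilon,\qquad\|\Box w^\flat\|_{L^2_{x,t}}\lesssim|h|^{-1/2}\epsilon .$$
Write $q(\zeta)=\partial^\alpha\zeta\cdot\partial_\alpha\delta_hw^\sharp+\partial^\alpha\zeta\cdot\partial_\alpha\delta_hw^\flat$. Apply Cauchy--Schwarz to the first part. In the second, integrate by parts and use $\|\zeta(t)\|_{L^2}\lesssim|h|\epsilon$. This gives $|\iint\chi\,\Box f\,q(\zeta)|\lesssim|h|^{1/2}\epsilon^2$. The integral of this against $\Phi$ is $O(2^{-K/2}\epsilon^2)$.

\medskip\noindent{\bf Step 2: The nonlinear term is a commutator.}
Let $\Lambda=-\int\Phi(h)\,\delta_h\,dh$. It is a self-adjoint Fourier multiplier with the radial symbol $\sigma(\xi)=\sum_{i=K}^L(1-\widehat\varphi(2^{-i}\xi))$. Uniformly in $K$ and $L$,
\begin{equation}\label{eq:symbol}
|\nabla^r\sigma(\xi)|\lesssim_r|\xi|^{-r}\qquad\text{for }r\ge1 .
\end{equation}
For any functions $a,b$ we have
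$$\int\Phi(h)\,\delta_ha\cdot\delta_hb\,dh=a\cdot\Lambda b+b\cdot\Lambda a-\Lambda(a\cdot b).$$
Put $\mathcal C(a,b)=a\cdot\Lambda b-\Lambda(a\cdot b)$. From \eqref{eq:wm} and $w\cdot\partial w=0$ we get
\begin{equation}\label{eq:comm}
-\int\Phi(h)\iint Y^\beta\,\Box\delta_hw\cdot\partial_\beta\delta_hw\;dh=\iint q(w)\Big(\mathcal C(Y^\beta w,\partial_\beta w)+\mathcal C(w,Y^\beta\partial_\beta w)\Big).
\end{equation}
Let $\|b\|_*$ be the best constant in $|\iint F_k\cdot b|\le\|b\|_*\|F_k\|_{N[k]}$, over all $F$ and $k$. In Step 3 we prove, for Schwartz $b$ and for $a$ Schwartz up to a constant,
\begin{equation}\label{eq:key}
\Big|\iint q(w)\,\mathcal C(a,b)\Big|\lesssim\epsilon^2\,\|a\|_{\dot S}\,\|b\|_* .
\end{equation}

This bounds \eqref{eq:comm} by $C\epsilon^3$, as follows. By \eqref{eq:Sbound} and duality, $\|w\|_{\dot S}+\|\partial w\|_*\lesssim\epsilon$. If $\psi$ is one of the functions $Y^\beta$, $\partial_\beta Y^\beta$, then
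$$\|P_k(\psi w)\|_{S[k]}\lesssim\min(1,2^k).$$
The bound $1$ comes from Theorem \ref{th:tao}(2), because $\sum_l\|\psi_l\|_{S[l]}<\infty$ by Theorem \ref{th:tao}(1). The bound $2^k$ comes from Theorem \ref{th:tao}(1) and Bernstein's inequality, because $\|\Box(\psi w)\|_{L^1_{x,t}}\lesssim1$. Hence $\|Y^\beta w\|_{\dot S}\lesssim1$. Writing $Y^\beta\partial_\beta w=\partial_\beta(Y^\beta w)-(\partial_\beta Y^\beta)w$ and using duality, we also get $\|Y^\beta\partial_\beta w\|_*\lesssim1$.

\medskip\noindent{\bf Step 3: Proof of \eqref{eq:key}.}
Normalize $\|a\|_{\dot S}=\|b\|_*=1$, and let $c_k=\|w_k\|_{S[k]}$. Since $\mathcal C({\rm const},b)=0$, we have to sum the quantities
$$\iint\mathcal Q\;P_j\mathcal C(a_l,b_m),\qquad\mathcal Q=\partial^\alpha w_{k_1}\cdot\partial_\alpha w_{k_2},$$
over $k_1,k_2,j,l,m$. They vanish unless $j\le k_++3$. We claim that
\begin{equation}\label{eq:mass}
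P_j\mathcal C(a_l,b_m)=P_j\int a_l(\cdot-y)\cdot b_m(\cdot-y')\,d\mu(y,y'),\qquad\|\mu\|\lesssim(1+|j-m|)\,2^{-(m-l)_+},
\end{equation}
for a measure $\mu$. By \eqref{eq:symbol}, on frequencies $\sim2^m$ the operator $\Lambda-\sigma(2^m)$ is convolution with a kernel $H_m$ such that $\int(1+2^m|y|)|H_m|\,dy\lesssim1$. If $l\le m-10$, then
$$\mathcal C(a_l,b_m)(x)=\int H_m(y)\,\big(a_l(x)-a_l(x-y)\big)\cdot b_m(x-y)\,dy ,$$
and the difference gains the factor $2^{l-m}$. If $l>m-10$, we write
$$P_j\mathcal C(a_l,b_m)=P_j\Big(a_l\cdot(H_m*b_m)-H_j*(a_l\cdot b_m)+\big(\sigma(2^m)-\sigma(2^j)\big)\,a_l\cdot b_m\Big)$$
and use $|\sigma(2^m)-\sigma(2^j)|\lesssim|j-m|$. This proves \eqref{eq:mass}.

By translation invariance it remains to bound $\|P_m(a_l\,P_j\mathcal Q)\|_{N[m]}$, with $a_l$ translated arbitrarily. We do so in two ways. The trilinear estimate in Theorem \ref{th:tao}(3) applies, since $P_j$ is convolution with a kernel of bounded mass. It gives $2^{-\kappa(l-k_-)_+-\kappa(k_+-m)_+}c_{k_1}c_{k_2}$. The product estimate and the bilinear estimate give $2^{-\kappa(k_+-j)_+}c_{k_1}c_{k_2}$. Taking the geometric mean and using \eqref{eq:mass}, we obtain
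$$\Big|\iint\mathcal Q\;P_j\mathcal C(a_l,b_m)\Big|\lesssim(1+|j-m|)\,2^{-\frac\kappa2[(k_+-m)_++(m-l)_++(l-k_-)_++(k_+-j)_+]}\,c_{k_1}c_{k_2}.$$
The first three terms in the bracket are the total descent along the closed path $k_+\to m\to l\to k_-\to k_+$. So their sum is at least the diameter of $\{k_1,k_2,l,m\}$. The fourth term is at least $|k_+-j|-3$. Therefore the factor in front of $c_{k_1}c_{k_2}$ decays exponentially in the diameter of all five indices. The whole sum is
$$\lesssim\sum_{k_1,k_2}2^{-\kappa|k_1-k_2|/4}c_{k_1}c_{k_2}\lesssim\epsilon^2 .\qedhere$$
\end{proof}

\section{Energy and Morawetz estimates}

From now on $u$ is as in Theorem \ref{th:main}. We write $e=e[u]$, $p=p[u]$, $p_r=p\cdot x/|x|$ and $J=u\cdot(\partial_1u\times\partial_2u)$. Recall that $|J|\le\frac12|\nabla u|^2$ and $\int J\,dx=4\pi\deg u$. Since $\partial_te+\dv p=0$, every Lipschitz weight $\omega(x)$ satisfies
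\begin{equation}\label{eq:flux}
\frac{d}{dt}\int_{B_t}\omega\,e=\int_{\partial B_t}\omega\,(e-p_r)+\int_{B_t}\nabla\omega\cdot p .
\end{equation}
In particular $\int_{B_t}e=E_*+\Fl(t)$, where $E_*$ is a constant and $\Fl(t)$ decreases to $0$ as $t\to0+$.

\begin{lemma}\label{lm:basic}
We have $E_*\ge4\pi$ and $\deg u=\pm1$. The map $u$ extends smoothly to $t=0$ for $x\ne0$, and its data $(v_0,v_1)$ there have the properties listed in Theorem \ref{th:main}. With $e_0=\frac12(|\nabla v_0|^2+|v_1|^2)$,
\begin{gather}
\int_{a\le|x|\le b}e(t)\le\int_{a-t\le|x|\le b+t}e_0\quad\text{for }t\le a<b,\qquad\|\vec u(t)-(v_0,v_1)\|_{\HL(|x|>t)}\to0 .\label{eq:ext}
\end{gather}
The limit $P_*=\lim_{t\to0}\int_{B_t}p$ exists, and for small $t$
\begin{equation}\label{eq:center}
\int_{B_t}x\,e=tP_*+o(t),\qquad\int_{|x|\ge t/4}e\lesssim\epsilon_0 .
\end{equation}
\end{lemma}

\begin{proof}
Apply Theorem \ref{th:ST} at the origin. After passing to a subsequence, the convergence holds on some time slice. So there are times $t\to0$ and balls inside $B_t$ on which $\int J\to4\pi d$, with $d\ne0$. Hence $E_*\ge4\pi$ and $|d|=1$. The energy outside these balls is at most $\epsilon_0^2+o(1)$, so $\deg u=d$.

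A second blow up point would carry another $4\pi$, so there is none. This defines $(v_0,v_1)$, which has finite energy by Fatou's lemma. The first part of \eqref{eq:ext} is the local energy inequality. It shows that the energy in $t<|x|<b$ is small when $b$ is small. The second part follows, since the convergence is smooth for $|x|\ge b$.

By \eqref{eq:ext} and conservation of momentum, $P_*$ exists. Then \eqref{eq:flux} with $\omega=x$ gives the first part of \eqref{eq:center}. Next, $\frac12\int|\partial_tu|^2\le E-4\pi<\epsilon_0^2$, so $\int|p|\lesssim\epsilon_0$. Now \eqref{eq:flux} with $\omega=|x|$ gives $\int_{B_t}|x|\,e\le o(t)+C\epsilon_0t$. The energy outside $B_t$ is less than $\epsilon_0^2$, and the second part of \eqref{eq:center} follows.
\end{proof}

Reflecting $S^2$ if necessary, we assume $\deg u=1$. Let $X=t\partial_t+x\cdot\nabla$.

\begin{lemma}\label{lm:morawetz}
The bounded sequence $\mu_j=\int_{2^{-j}}^{2^{1-j}}\int_{B_t}|Xu|^2\,t^{-3}\,dx\,dt$ satisfies $\frac1L\sum_{j=1}^L\mu_j\to0$.
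\end{lemma}

\begin{proof}
Let $a=2^{-j}$, $X_a=X+a\partial_t$ and $\rho=((t+a)^2-|x|^2)^{1/2}$. Put
$$H(t)=\int_{B_t}\rho^{-1}\big((t+a)e-x\cdot p\big)\ge0 .$$
Contracting $T$ with $X_a/\rho$ gives
$$H'(t)+\int_{B_t}\rho^{-3}|X_au|^2=\int_{\partial B_t}\rho^{-1}\,T(X_a,\partial_t+\partial_r)\le\Big(\frac{2t+a}{a}\Big)^{1/2}\Fl'(t).$$
We have $H(a)\lesssim1$ and $|Xu|^2\le2|X_au|^2+4a^2e$, and $\rho\le2t$ for $t\ge a$. Integrating over $a\le t\le2^Ma$, we get
$$\mu_{j-M+1}+\dots+\mu_j\lesssim1+2^{M/2}\,\Fl(2^{M-j}).$$
Hence $\limsup\frac1L\sum_{j\le L}\mu_j\lesssim1/M$ for every $M$.
\end{proof}

\section{The concentrated energy along a sequence of times}

We first show that, at scales where $Xu$ is small, the interior of the cone contains one traveling wave and nothing else.

\begin{proposition}\label{pr:inside}
Let $\tau_n\to0$ and $u_n(x,t)=u(\tau_nx,\tau_nt)$. Suppose that $Xu_n\to0$ in $L^2_{\rm loc}(\{|x|<t\})$. Then, along a subsequence, there is $\ell$ with $|\ell|\lesssim\epsilon_0$ such that for every $t>0$
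$$e[u_n](t)\,dx\rightharpoonup4\pi\gamma\,\delta_{\ell t}+\nu_t .$$
Here $\nu_t$ is a positive measure on $|x|=t$, of mass $\nu=E_*-4\pi\gamma$. Away from the ray $x=\ell t$ we have $p[u_n]\,dx\,dt\rightharpoonup\frac{x}{|x|}\,\nu_t\,dt$.
\end{proposition}

\begin{proof}
{\bf Step 1: Hyperbolic coordinates.}
Write $(x,t)=e^s(\omega\sinh y,\cosh y)$ with $|\omega|=1$. Put $z=\omega\tanh\frac y2\in\D$ and $\varrho=4(1-|z|^2)^{-2}$. Then $\partial_s=X$. In the variables $(z,s)$, equation \eqref{eq:wm} reads
\begin{equation}\label{eq:hyp}
\Delta_zu-\varrho\,(\partial_s^2u+\partial_su)=e^{-s}\,V^a\times\partial_au,\qquad V=e^s\,(u\times\nabla_zu,\;-\varrho\,u\times\partial_su),
\end{equation}
and it implies $\dv_{z,s}V=0$.

Let $\mathfrak e_n=\frac12(|\nabla_zu_n|^2+\varrho|\partial_su_n|^2)$. The energy flux through a hyperboloid $s={\rm const}$ is at most $E$. Its density with respect to $dz$ is
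\begin{equation}\label{eq:hypflux}
\mathfrak e_n\cosh y-\varrho\,\sinh y\;\partial_su_n\cdot\partial_yu_n\ge e^{-y}\,\mathfrak e_n .
\end{equation}
Moreover $\partial_s\mathfrak e_n=\dv_z(\partial_su_n\cdot\nabla_zu_n)-\varrho|\partial_su_n|^2$, and $\partial_su_n\to0$ in $L^2_{\rm loc}$. So along a subsequence $\mathfrak e_n(s)\,dz\rightharpoonup\mathfrak m$, locally uniformly in $s$. The measure $\mathfrak m$ does not depend on $s$, and $\int\cosh y\,d\mathfrak m\le E<8\pi$.

We may also assume that $u_n\rightharpoonup U(z)$ in $H^1_{\rm loc}$. The identity $\dv V=0$ passes to the limit, so $U$ is harmonic. By fact (b) of Section 2, $U$ is constant.

\medskip\noindent{\bf Step 2: A good slice.}
Fix $\eta\in C_c^\infty(\D)$ and a neighborhood $\Omega\Subset\D$ of its support. Let $\tilde\eta(z,s)$ be a test function equal to $\eta(z)$ for $0\le s\le1$. By \eqref{eq:hyp},
$$(1-\Delta_{z,s})(\tilde\eta u_n)=-\partial_s\big(\tilde\eta\,(1+\varrho)\,\partial_su_n\big)-\tilde\eta\,e^{-s}\,V_n^a\times\partial_au_n+G_n ,$$
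where $G_n$ is bounded in $L^2$ and supported in $\supp\tilde\eta$. By fact (c), $\tilde\eta u_n=a_n+b_n$, with $a_n\to0$ in $H^1(\R^3)$ and $b_n$ bounded in $W^{2,1}(\R^3)$. By Fubini's theorem and the weak type maximal inequality, we can choose $s_n\in[0,1]$ with
\begin{equation}\label{eq:slice}
\|a_n(s_n)\|_{H^1}\to0,\qquad\|b_n(s_n)\|_{W^{2,1}}\lesssim1,\qquad\sup_{0<r<1}\frac1r\int_{|s-s_n|<r}\int_\Omega|\partial_su_n|^2\to0 .
\end{equation}
Put $\phi_n=u_n(\cdot,s_n)$. Then $\phi_n\to U$ in $L^2(\Omega)$ and $\frac12|\nabla\phi_n|^2dz\rightharpoonup\mathfrak m$ on $\Omega$.

\medskip\noindent{\bf Step 3: There is at most one bubble, and no other energy.}
Call \emph{bubble} a nonconstant weak limit of $\phi_n(z_n+r_n\,\cdot)$, along a subsequence, where $r_n\to0$ and $z_n$ tends to a point of $\supp\eta$. Rescale $s-s_n$ by $r_n$ as well. By the last condition in \eqref{eq:slice}, the rescaled $s$ derivative tends to zero in $L^2_{\rm loc}$. Passing to the limit in $\dv V=0$ shows that a bubble is harmonic. Its energy is below $8\pi$, so it belongs to $\M$.

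If there is a bubble $Q$, pass to the corresponding subsequence and put $Q_n=Q((\cdot-z_n)/r_n)$. Otherwise put $Q_n=0$. Let $w_n=\phi_n-Q_n-c$, with the constant $c$ chosen so that $w_n\to0$ in $L^2(\Omega)$.

Every weak limit of $w_n(z_n'+r_n'\,\cdot)$, with $r_n'\to0$ and $z_n'$ approaching $\supp\eta$, is constant. If the parameters $(z_n',r_n')$ are comparable to $(z_n,r_n)$, this holds by the definition of $Q$. If they are not, a nonconstant limit would be a second bubble, asymptotically disjoint from the first, and $\mathfrak m(\D)\ge8\pi$.

Since $w_n$ is bounded in $L^\infty$ and tends to $0$ in $L^2(\Omega)$, it follows that $\|\nabla(\eta w_n)\|_B\to0$. Now apply fact (d) to
$$\nabla\big(\eta w_n-a_n(s_n)\big)=\nabla\big(b_n(s_n)-\eta\,(Q_n+c)\big).$$
The left side tends to zero in $B$. The right side is bounded in $W^{1,1}$, because $\nabla^2Q\in L^1$. Hence $\nabla(\eta w_n)\to0$ in $L^2$. As $\eta$ is arbitrary, $\mathfrak m$ is either $0$ or $4\pi\delta_{z_0}$.

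\medskip\noindent{\bf Step 4: Conclusion.}
The case $\mathfrak m=0$ contradicts \eqref{eq:center} and $E_*\ge4\pi$. Let $x=\ell t$ be the ray $z=z_0$, so that $\cosh y=\gamma$ on it. Away from this ray and from $|x|=t$, we have $e[u_n]\to0$ in $L^1_{\rm loc}$; outside the cone this follows from \eqref{eq:ext}.

Since $\partial_te+\dv p=0$ and $|p|\le e$, the measures $e[u_n](t)\,dx$ are weakly equicontinuous in $t$. So a subsequence converges for every $t$. The mass of the limit at $\ell t$ equals the limit of the flux \eqref{eq:hypflux} near $z_0$, which is $4\pi\gamma$. The total mass is $E_*$. In particular $4\pi\gamma<4\pi+\epsilon_0^2$, so $|\ell|\lesssim\epsilon_0$.

Finally, test the limiting conservation law with $(t-|x|)\psi$, where $\psi$ is supported near the cone. This shows that the limits of $e$ and $p_r$ agree on the cone. Together with $|p|\le e$, this determines the limit of $p$.
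\end{proof}

We now remove the energy on the boundary of the cone.

\begin{theorem}\label{th:sequence}
There is $\ell$ with $|\ell|\lesssim\epsilon_0$ such that $E_*=4\pi\gamma$ and $P_*=4\pi\gamma\,\ell$.
\end{theorem}

\begin{proof}
{\bf Step 1: One time step.}
Consider $u(2^{-j}\,\cdot)$ at time $\frac12$, and let $\epsilon_j^2$ be its energy in $\frac18\le|x|\le16$. By \eqref{eq:center}, $\epsilon_j^2\lesssim\epsilon_0$ for large $j$. By Lemma \ref{lm:glue}, there are classical data of energy $\lesssim\epsilon_j^2$ which agree with those of $u(2^{-j}\,\cdot)$ in $\frac14\le|x|\le8$. Their solution $w$ agrees with $u(2^{-j}\,\cdot)$ in
$$t-\tfrac14\le|x|\le\tfrac{17}2-t,\qquad\tfrac12\le t\le2 .$$
This region contains every point that enters Theorem \ref{th:difference}.

Fix $K$ large and $\epsilon_0$ small. For large $j$ the first two terms in that theorem are then at most $\epsilon_j^2$. We estimate the third by \eqref{eq:ext}. With $D=D_u$ we obtain, for $L\ge j+K$,
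\begin{equation}\label{eq:step}
\sum_{i=j+K}^L\big(D(j+1,i)-D(j,i)\big)\le\epsilon_j^2+CL\,\beta_j,\qquad\beta_j=\int_{2^{-j-2}\le|x|\le2^{4-j}}e_0 .
\end{equation}
Note that $\sum_j\beta_j<\infty$.

\medskip\noindent{\bf Step 2: Summation.}
Fix a large $j_0$ and sum \eqref{eq:step} over $j_0\le j\le L-K$. For each $i$ the sum in $j$ telescopes to $D(i-K+1,i)-D(j_0,i)$. Therefore the bounded sequence $A_j=D(j+1,j+K)-\epsilon_j^2$ satisfies
$$\sum_{j=j_0}^{L-K}A_j\le\sum_{i=j_0+K}^LD(j_0,i)+CL\sum_{j\ge j_0}\beta_j .$$
Since $u$ is smooth for $t>0$, we have $D(j_0,i)\to0$ as $i\to\infty$. Divide by $L$, let $L\to\infty$, and then let $j_0\to\infty$. This gives $\limsup\frac1L\sum_{j\le L}A_j\le0$.

By Lemma \ref{lm:morawetz}, the averages of $\tilde\mu_j=\sum_{i\ge1}2^{-|i-j|}\mu_i$ tend to zero. Hence $\liminf_j(A_j+n\tilde\mu_j)\le0$ for every $n$. As $A_j$ is bounded, we can choose $j_n\to\infty$ with
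\begin{equation}\label{eq:choice}
\tilde\mu_{j_n}\to0,\qquad\limsup A_{j_n}\le0 .
\end{equation}

\medskip\noindent{\bf Step 3: The boundary energy vanishes.}
By \eqref{eq:choice}, Proposition \ref{pr:inside} applies with $\tau_n=2^{-j_n}$. It gives $\limsup\epsilon_{j_n}^2\le\nu$. By scaling,
$$D(j_n+1,j_n+K)=\int\varphi^K(h)\,I_1[\delta_hu_n]\,dh .$$
Expand the quadratic form $I_1$. By the proposition and \eqref{eq:fcone}, $I_1[u_n]\to\nu$. Similarly $I_1[u_n(\cdot+h)]\to(1+O(|h|))\,\nu$. After the integration in $h$, the cross term pairs $\partial u_n$ with $\varphi^K*\partial u_n$. The limiting energy is carried by a set of measure zero, so $\partial u_n(t)\to0$ in $L^1_{\rm loc}$ for each $t$. Hence $\varphi^K*\partial u_n\to0$ in $L^2_{\rm loc}$, and the cross term disappears. Thus, for $K$ large,
$$\liminf A_{j_n}\ge\big(2-C2^{-K}\big)\nu-\nu\ge\nu/2 .$$
By \eqref{eq:choice}, $\nu=0$. That is, $E_*=4\pi\gamma$. Finally, \eqref{eq:center} gives
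$$P_*=\lim_{n\to\infty}\int_{B_1}x\,e[u_n](1)\,dx=4\pi\gamma\,\ell .\qedhere$$
\end{proof}

\section{Coercivity and the profile for all times}\label{sec:all}

The following compactness property is well known. We include its short proof.

\begin{lemma}\label{lm:coercive}
Let $\phi_n:\R^2\to S^2$ be smooth, constant near infinity and of degree $1$. If $\frac12\int|\nabla\phi_n|^2\to4\pi$, then $\inf_{Q\in\M}\|\nabla(\phi_n-Q)\|_{L^2}\to0$.
\end{lemma}

\begin{proof}
The trilinear form $\int a\cdot(\partial_1b\times\partial_2c+\partial_1c\times\partial_2b)$ is symmetric. So in the Littlewood--Paley expansion of the degree, we may leave the highest frequency undifferentiated. Estimating the lowest frequency in $L^\infty$, we get
$$1\lesssim\sup_k\|P_k\phi_n\|_{L^\infty}\,\|\nabla\phi_n\|_{L^2}^2 .$$
After translations and dilations, a subsequence therefore converges weakly to a nonconstant map $Q$. The Bogomol'nyi identity
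$$\tfrac12\int|\nabla\phi_n|^2-4\pi=\tfrac12\int|\partial_1\phi_n+\phi_n\times\partial_2\phi_n|^2$$
shows that $\partial_1Q+Q\times\partial_2Q=0$. This implies $\dv(Q\times\nabla Q)=0$. Hence $Q$ has energy at least $4\pi$. So $Q\in\M$ and the convergence is strong.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $\ell$ from Theorem \ref{th:sequence}, and rotate so that $\ell=(l,0)$. By \eqref{eq:ext}, the energy of $\vec u(t)$ in $t\le|x|\le2t$ tends to zero. Lemma \ref{lm:glue} gives classical data $(\tilde u_0,\tilde u_1)$, depending on $t$, which equal $\vec u(t)$ in $B_t$ and have energy $o(1)$ outside $B_t$. By \eqref{eq:ext},
\begin{equation}\label{eq:split}
\vec u(t)=(v_0,v_1)+(\tilde u_0,\tilde u_1)+o_{\HL}(1).
\end{equation}
The degree of $\tilde u_0$ is $1$, since $u$ has energy less than $\epsilon_0^2$ outside $B_t$. The energy and momentum of $(\tilde u_0,\tilde u_1)$ tend to $E_*$ and $P_*$.

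Put $\phi(x_1,x_2)=\tilde u_0(x_1/\gamma,x_2)$. Completing the square in $e-l\,p_1$ gives
$$\frac12\int|\tilde u_1+l\,\partial_1\tilde u_0|^2+\frac1{2\gamma}\int|\nabla\phi|^2=E_*-\ell\cdot P_*+o(1)=\frac{4\pi}{\gamma}+o(1).$$
The second term on the left is at least $4\pi/\gamma$. Hence $\tilde u_1+l\,\partial_1\tilde u_0\to0$ in $L^2$, and $\frac12\int|\nabla\phi|^2\to4\pi$. By Lemma \ref{lm:coercive}, there are $Q^t\in\M$ with $(\tilde u_0,\tilde u_1)=\vec Q^{\,t}_\ell(0)+o_{\HL}(1)$. Together with \eqref{eq:split}, this proves (i).

Let $a(t)$ and $r(t)$ be the center and the scale of $Q^t_\ell(\cdot,0)$. Its energy density is a fixed positive integrable function, translated by $a(t)$ and dilated by $r(t)$. Its energy outside $B_t$ tends to zero, so $r(t)=o(t)$ and $|a(t)|\lesssim t$. Consequently $\int_{B_t}x\,e=E_*\,a(t)+o(t)$. Comparing with \eqref{eq:center} and using $P_*=E_*\ell$, we get $a(t)=\ell t+o(t)$. Then (ii) holds for any $\lambda(t)=o(t)$ such that $r(t)+|a(t)-\ell t|=o(\lambda(t))$.
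\end{proof}

\begin{thebibliography}{99}

\bibitem{CLMS} R.~Coifman, P.-L.~Lions, Y.~Meyer and S.~Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. 72 (1993).

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, \emph{Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation}, Math. Res. Lett. 9 (2002).

\bibitem{DR} J.~Duchon and R.~Robert, \emph{Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations}, Nonlinearity 13 (2000).

\bibitem{DJKM} T.~Duyckaerts, H.~Jia, C.~Kenig and F.~Merle, \emph{Universality of blow up profile for small blow up solutions to the energy critical wave map equation}, Int. Math. Res. Not. (2018); arXiv:1612.04927.

\bibitem{EW} J.~Eells and J.~C.~Wood, \emph{Restrictions on harmonic maps of surfaces}, Topology 15 (1976).

\bibitem{Goldberg} D.~Goldberg, \emph{A local version of real Hardy spaces}, Duke Math. J. 46 (1979).

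\bibitem{Grillakis} M.~Grillakis, \emph{On the wave map problem}, in Nonlinear wave equations, Contemp. Math. 263, Amer. Math. Soc., 2000.

\bibitem{Grinis} R.~Grinis, \emph{Quantization of time-like energy for wave maps into spheres}, Comm. Math. Phys. 352 (2017); arXiv:1601.07452.

\bibitem{Helein} F.~H\'elein, \emph{Harmonic maps, conservation laws and moving frames}, 2nd ed., Cambridge Univ. Press, 2002.

\bibitem{KS} J.~Krieger and W.~Schlag, \emph{Concentration compactness for critical wave maps}, EMS Monographs in Mathematics, 2012; arXiv:0908.2474.

\bibitem{KST} J.~Krieger, W.~Schlag and D.~Tataru, \emph{Renormalization and blow up for charge one equivariant critical wave maps}, Invent. Math. 171 (2008).

\bibitem{Ledoux} M.~Ledoux, \emph{On improved Sobolev embedding theorems}, Math. Res. Lett. 10 (2003).

\bibitem{LR} F.-H.~Lin and T.~Rivi\`ere, \emph{Energy quantization for harmonic maps}, Duke Math. J. 111 (2002).

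\bibitem{RR} P.~Rapha\"el and I.~Rodnianski, \emph{Stable blow up dynamics for the critical co-rotational wave maps and equivariant Yang--Mills problems}, Publ. Math. IH\'ES 115 (2012).

\bibitem{SU} J.~Sacks and K.~Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}, Ann. of Math. 113 (1981).

\bibitem{ST1} J.~Sterbenz and D.~Tataru, \emph{Energy dispersed large data wave maps in $2+1$ dimensions}, Comm. Math. Phys. 298 (2010); arXiv:0906.3384.

\bibitem{ST2} J.~Sterbenz and D.~Tataru, \emph{Regularity of wave-maps in dimension $2+1$}, Comm. Math. Phys. 298 (2010); arXiv:0907.3148.

\bibitem{Tao} T.~Tao, \emph{Global regularity of wave maps II. Small energy in two dimensions}, Comm. Math. Phys. 224 (2001); arXiv:math/0011173.

\bibitem{Tataru} D.~Tataru, \emph{On global existence and scattering for the wave maps equation}, Amer. J. Math. 123 (2001).

\end{thebibliography}

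\end{document}
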